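\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm, top=1in, bottom=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}

\title{An elementary proof of the Brunn--Minkowski inequality\\
for the $2$-Hessian eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Li, Ma and Salani proved that the first eigenfunction of the $2$-Hessian operator in a smooth uniformly convex domain is strictly log-concave, and that the eigenvalue satisfies a Brunn--Minkowski inequality, with equality only for homothetic domains. We derive these results from the maximum principle and one identity, obtained by completing squares. Neither hyperbolic polynomials nor a general constant rank theorem is used.
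\end{abstract}

\section{Introduction}

Two basic facts about the Dirichlet Laplacian in a convex domain go back to Brascamp and Lieb \cite{BL}: the first eigenfunction is log-concave, and the first eigenvalue, raised to the power $-1/2$, is concave under Minkowski addition. Colesanti \cite{Col} showed that only homothetic domains give equality in the second statement. The corresponding inequality and equality case for the Monge--Amp\`ere eigenvalue are due to Salani \cite{Sal05}.

Between these two operators lie the Hessian operators $\sigma_k(D^2u)$ of \cite{CNS}, where $\sigma_k(M)$ is the sum of the principal $k\times k$ minors of $M$. We are concerned with $k=2$, and call $u$ \emph{admissible} if $\Delta u\ge0$ and $\sigma_2(D^2u)\ge0$. Let $K\subset\R^n$, $n\ge3$, be a bounded, smooth, uniformly convex domain. By a theorem of Wang \cite{Wang}, there is exactly one number $\lambda(K)>0$ for which
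\begin{equation}\label{eq:eigen}
\begin{cases}
\sigma_2(D^2u)=\lambda(K)\,u^2,\quad u<0 & \text{in }K,\\
u=0 & \text{on }\partial K
\end{cases}
\end{equation}
has an admissible solution $u\in C^\infty(K)\cap C^{1,1}(\overline K)$, and $u$ is determined up to a positive factor. In particular, $\lambda(cK+b)=c^{-4}\lambda(K)$ for $c>0$ and $b\in\R^n$.

For $n=3$ the analogues of the results of Brascamp and Lieb were obtained by Liu, Ma and Xu \cite{LMX}, after work of Ma and Xu \cite{MX}; see also Salani \cite{Sal12}. For $n\ge4$ they are the following two theorems of Li, Ma and Salani \cite{LMS}. We give a new proof, which covers every $n\ge3$.

\begin{theorem}\label{thm:convex}
Let $K\subset\R^n$, $n\ge3$, be a bounded, smooth, uniformly convex domain, and let $u$ be an admissible solution of \eqref{eq:eigen}. Then $v=-\log(-u)$ satisfies $D^2v>0$ in $K$.
\end{theorem}

\begin{theorem}\label{thm:bm}
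Let $K_0,K_1\subset\R^n$, $n\ge3$, be bounded, smooth, uniformly convex domains, and let $t\in[0,1]$. Then
\begin{equation}\label{eq:bm}
\lambda\bigl((1-t)K_0+tK_1\bigr)^{-1/4}\ge(1-t)\lambda(K_0)^{-1/4}+t\lambda(K_1)^{-1/4}.
\end{equation}
For $0<t<1$, the two sides are equal exactly when $K_0$ and $K_1$ are homothetic.
\end{theorem}

The proof in \cite{LMS} rests on the convexity of $A\mapsto(\sigma_2(A^{-1})-1)/\Tr(PA^{-1})$ for $A>0$, where $P$ is the orthogonal projection onto a hyperplane. This is deduced from the theory of hyperbolic polynomials \cite{Gar,BGLS}, and the equality case needs the completeness of a derivative of the determinant. Theorem \ref{thm:convex} then follows from the constant rank theorem of Bian and Guan \cite{BG} by deforming a ball into $K$. In a later paper, Li, Ma, Qiu and Salani \cite{LMQS} replace the deformation by the convex envelope method of \cite{ALL} and keep the other ingredients. Both papers also treat the equation $\sigma_2(D^2u)=1$, which we do not consider.

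We use the same quotient, but we do not invert the matrix. Proposition \ref{prop:formula} shows that
\begin{equation}\label{eq:intro}
\frac{\sigma_2(X)-1}{\Tr(PX)}=\min_a\Bigl\{\sum_k\xi_k(a)^TX\xi_k(a)-2s(a)\Bigr\}
\qquad\text{if }\Tr(PX)>0,
\end{equation}
where the vectors $\xi_k(a)$ and the number $s(a)$ are explicit \emph{affine} functions of a parameter $a$. Averaging the minimizers for two matrices leads to a comparison lemma that contains both the convexity of $v$ and \eqref{eq:bm}. The equality case is read off from the vectors $\xi_k$. Differentiating \eqref{eq:intro} twice leads to $D^2v>0$. Apart from Wang's theorem, the only result on elliptic equations that we quote is Hopf's boundary lemma for the Laplacian.

The methods into which \eqref{eq:intro} is inserted are known. The two-point maximum principle is Korevaar's \cite{Kor}. Infimal convolutions of solutions are used in \cite{Col,Sal05,LMX,Sal12}, and in the viscosity setting in \cite{CF}; the last step of the equality case is Colesanti's. Convexity and a Brunn--Minkowski inequality are obtained from a single construction in \cite{Sal12} and, for Schr\"odinger operators, in \cite{BCR}. Constant rank theorems originate in \cite{CaF,KL}, and we follow Bryan, Ivaki and Scheuer \cite{BIS} in treating the least eigenvalue as a viscosity supersolution; see also \cite{SW}. Averaging optimal parameters is a standard device of stochastic control, applied to geometric inequalities by Borell \cite{Bor}. A related splitting into jointly convex terms, for the equation $\sigma_k(D^2u)=0$ and based on G{\aa}rding's theory, appears in \cite[Lemma 3.1]{ZZZ}.

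\section{A minimum formula}

\subsection{The transformed equation}

For a symmetric matrix $M$ write $M[\xi]=\xi^TM\xi$, $|M|^2=\Tr(M^2)$ and $T(M)=(\Tr M)I-M$. From $2\sigma_2(M)=(\Tr M)^2-|M|^2$ we get
\begin{equation}\label{eq:expand}
\begin{aligned}
\sigma_2(M+E)&=\sigma_2(M)+\Tr\bigl(T(M)E\bigr)+\sigma_2(E),\\
\sigma_2(M+c\,p\otimes p)&=\sigma_2(M)+c\,T(M)[p].
\end{aligned}
\end{equation}
On the open cone $\Gamma_2=\{\Tr M>0,\ \sigma_2(M)>0\}=\{\Tr M>|M|\}$ we have
\begin{equation}\label{eq:elliptic}
T(M)\ge(\Tr M-|M|)I=\frac{2\sigma_2(M)}{\Tr M+|M|}\,I\ge\frac{\sigma_2(M)}{\Tr M}\,I>0.
\end{equation}
For a function $\phi$ put $W_\phi=D^2\phi-D\phi\otimes D\phi$. If $u$ is an admissible solution of \eqref{eq:eigen} and $v=-\log(-u)$, then $Dv=Du/|u|$ and $W_v=D^2u/|u|$. Hence
\begin{equation}\label{eq:v}
W_v\in\Gamma_2\quad\text{and}\quad\sigma_2(W_v)=\lambda(K)\quad\text{in }K,
\qquad v\to+\infty\quad\text{at }\partial K.
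\end{equation}
A dilation of $K$ makes $\lambda(K)=1$, and the formulas below are written for this normalization.

\subsection{Completing the squares}

Given $p\in\R^n$, choose an orthonormal basis $e_1,\dots,e_n$ with $p=|p|e_n$; if $p=0$, any orthonormal basis will do. Set
\[
P=I-e_n\otimes e_n,\qquad \tau(X)=\Tr(PX),\qquad
\Phi(X)=\frac{\sigma_2(X)-1}{\tau(X)}\quad\text{for }\tau(X)>0.
\]
We have $\tau(X)=T(X)[e_n]=T(X-p\otimes p)[e_n]$. So $\tau(X)>0$ whenever $X-p\otimes p\in\Gamma_2$, and \eqref{eq:expand} gives
\begin{equation}\label{eq:Phi}
\Phi(X)-|p|^2=\frac{\sigma_2(X-p\otimes p)-1}{\tau(X)}.
\end{equation}

Our parameter is $a=(b_1,\dots,b_n,s)$, where $b_j=\sum_{i<n}b_{ji}e_i\in e_n^\perp$ and $s\in\R$. Let $c_j=1/2$ for $j<n$, let $c_n=1$, and put $\|a\|^2=\sum_jc_j|b_j|^2+s^2$. Denote by $\xi_1(a),\dots,\xi_N(a)$ the vectors
\begin{equation}\label{eq:list}
\sqrt{c_j}\,(e_j-b_j),\qquad
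\sqrt{c_j}\,(b_{ji}e_l-b_{jl}e_i)\quad(i<l<n),\qquad
s\,e_i\quad(i<n),
\end{equation}
where $j=1,\dots,n$. Each $\xi_k$ is an affine function of $a$.

\begin{proposition}\label{prop:formula}
For every symmetric $X$ with $\tau(X)>0$ and every $a$,
\begin{equation}\label{eq:formula}
Q(X,a):=\sum_kX[\xi_k(a)]-2s=\Phi(X)+\tau(X)\,\|a-a(X)\|^2,
\end{equation}
where $a(X)=(PXe_1,\dots,PXe_n,1)/\tau(X)$.
\end{proposition}

\begin{proof}
Write $\tau=\tau(X)$. Expanding gives $\sum_{i<l<n}X[b_{ji}e_l-b_{jl}e_i]=\tau|b_j|^2-X[b_j]$. Therefore
\begin{align*}
Q(X,a)&=\sum_jc_j\bigl(X_{jj}-2b_j\cdot PXe_j+\tau|b_j|^2\bigr)+\tau s^2-2s\\
&=\frac1\tau\Bigl(\sum_jc_j\bigl(\tau X_{jj}-|PXe_j|^2\bigr)-1\Bigr)+\tau\|a-a(X)\|^2.
\end{align*}
The last sum is $\sum_jc_j\sum_{i<n}(X_{ii}X_{jj}-X_{ij}^2)$. Every principal $2\times2$ minor occurs in it with total weight one, so it equals $\sigma_2(X)$.
\end{proof}

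\subsection{An inequality for three matrices and its equality case}

\begin{lemma}\label{lem:three}
Let $0<t<1$ and $p\in\R^n$. Let $X_0,X_1,X\in p\otimes p+\Gamma_2$ satisfy $\sigma_2(X_i-p\otimes p)=1$ for $i=0,1$, and
\begin{equation}\label{eq:coupling}
q(\xi,\eta):=(1-t)X_0[\xi]+tX_1[\eta]-X[(1-t)\xi+t\eta]\ge0
\qquad\text{for all }\xi,\eta\in\R^n.
\end{equation}
Then $\sigma_2(X-p\otimes p)\le1$. If equality holds, $X_0>0$ and $n\ge3$, then $X_0=X_1$.
\end{lemma}

\begin{proof}
Let $a_i=a(X_i)$ and $a=(1-t)a_0+ta_1$. By \eqref{eq:formula} and \eqref{eq:Phi}, $Q(X_i,a_i)=\Phi(X_i)=|p|^2$. Since $\xi_k$ and $s$ are affine in $a$,
\[
\Phi(X)\le Q(X,a)=|p|^2-\sum_kq\bigl(\xi_k(a_0),\xi_k(a_1)\bigr)\le|p|^2.
\]
By \eqref{eq:Phi}, this is the asserted inequality.

If equality holds, each pair $(\xi_k(a_0),\xi_k(a_1))$ is a zero of $q\ge0$, hence a critical point of $q$. This gives
\begin{equation}\label{eq:kernel}
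X_0\,\xi_k(a_0)=X\xi_k(a)=X_1\,\xi_k(a_1)\qquad\text{for all }k.
\end{equation}
For the third family in \eqref{eq:list}, this says $X_0P/\tau(X_0)=X_1P/\tau(X_1)$. Transposing, we see that $a_0$ and $a_1$ have the same components $b_j$, namely the columns of $B=PX_0/\tau(X_0)$. For the first family, \eqref{eq:kernel} now says $(X_0-X_1)(I-B)=0$. The nonzero eigenvalues of $B$ are those of $PX_0P/\tau(X_0)$. These are $n-1\ge2$ positive numbers with sum $1$, so none of them equals $1$. Thus $I-B$ is invertible and $X_0=X_1$.
\end{proof}

\begin{remark}
The function $(A,\xi)\mapsto A^{-1}[\xi]$ is jointly convex for $A>0$. So $\Phi(A^{-1})=\min_aQ(A^{-1},a)$ is convex in $A$, which is the convexity property of \cite{LMS} quoted in the introduction. We shall not need it.
\end{remark}

\section{A full rank theorem}

\subsection{The strong minimum principle}

A smooth function $\varphi$ \emph{touches $g$ from below at $x$} if $\varphi\le g$ near $x$ and $\varphi(x)=g(x)$. We shall use the following form of Hopf's strong minimum principle twice. The proof is the usual one.

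\begin{lemma}\label{lem:hopf}
Let $g\ge0$ be a continuous function and $A>0$ a continuous matrix field on a connected open set $K$. Suppose that for each compact $K'\subset K$ there are $C,\delta>0$ such that
\begin{equation}\label{eq:hopf}
\Tr(AD^2\varphi)\le C\bigl(\varphi+|D\varphi|+|D^2\varphi|^2\bigr)\quad\text{at }x
\end{equation}
whenever $\varphi$ touches $g$ from below at $x\in K'$ and $|D\varphi(x)|+|D^2\varphi(x)|\le\delta$. Then either $g\equiv0$ or $g>0$ in $K$.
\end{lemma}

\begin{proof}
Otherwise there is a closed ball $\overline B_R(y)\subset K$ in which $g$ has exactly one zero $x_1$, with $|x_1-y|=R$. Let $K'\subset K\setminus\{y\}$ be a closed ball centered at $x_1$, and let $\psi(x)=e^{-\kappa|x-y|^2}-e^{-\kappa R^2}$. Fix $\kappa$ so large that $\Tr(AD^2\psi)>C(\psi^++|D\psi|)$ on $K'$. For small $\varepsilon>0$, the function $g-\varepsilon\psi$ is positive on $\partial K'$ and vanishes at $x_1$. So it attains its minimum $m\le0$ over $K'$ at an interior point. There $\varphi=\varepsilon\psi+m$ touches $g$ from below, and \eqref{eq:hopf} gives $\Tr(AD^2\psi)\le C(\psi^++|D\psi|+\varepsilon|D^2\psi|^2)$. This is impossible for small $\varepsilon$.
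\end{proof}

\subsection{The least eigenvalue of the Hessian}

\begin{theorem}\label{thm:rank}
Let $v$ be smooth on a connected open set $K$, with $D^2v\ge0$, $W_v\in\Gamma_2$ and $\sigma_2(W_v)=1$. If $D^2v>0$ at one point, then $D^2v>0$ throughout $K$.
\end{theorem}

\begin{proof}
Let $g$ be the least eigenvalue of $D^2v$, and let $\varphi$ touch $g$ from below at a point $x_0$ of a compact set $K'\subset K$. Put $\omega=\varphi(x_0)+|D\varphi(x_0)|$. By Lemma \ref{lem:hopf}, it suffices to prove
\begin{equation}\label{eq:goal}
\Tr\bigl(T(W_v)D^2\varphi\bigr)\le C\omega\quad\text{at }x_0.
\end{equation}
Here and below, constants depend only on $v$ and $K'$. Subscripts on $v$ and $\varphi$ denote directional derivatives.

Let $\zeta$ be a unit eigenvector of $D^2v(x_0)$ for the eigenvalue $g(x_0)$. The function
\[
G(x,\xi)=D^2v(x)[\xi]-\varphi(x)|\xi|^2
\]
is nonnegative for $x$ near $x_0$ and vanishes at $(x_0,\zeta)$. Its gradient vanishes there too, so
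\begin{equation}\label{eq:first}
Dv_\zeta=\varphi\,\zeta,\qquad Dv_{\zeta\zeta}=D\varphi\qquad\text{at }x_0.
\end{equation}

Put $X(r)=D^2v(x_0+r\zeta)$ and $p(r)=Dv(x_0+r\zeta)$. We use the notation of Section 2 for the fixed vector $p=p(0)$. By \eqref{eq:elliptic}, $\tau(X(0))\ge1/\Tr W_v(x_0)\ge1/C$. Substituting $1=\sigma_2(X(r)-p(r)\otimes p(r))$ in \eqref{eq:Phi} and using \eqref{eq:expand}, we get
\[
\Phi(X(r))-|p|^2=h(r)\cdot\bigl(p(r)-p\bigr),\qquad
h(r)=\frac{T(X(r))\,\bigl(p(r)+p\bigr)}{\tau(X(r))}.
\]
The vectors $h(0)$ and $h'(0)$ are bounded, and $|p'(0)|+|p''(0)|=\omega$ by \eqref{eq:first}. Hence the second derivative of $\Phi(X(r))$ at $r=0$ is at most $C\omega$.

Let $\hat a(r)$ be the Taylor polynomial of degree one of $a(X(r))$ at $r=0$. Write $\xi_k(\hat a(r))=\gamma_k+r\eta_k$; the vectors $\gamma_k$ and $\eta_k$ are bounded. By \eqref{eq:formula}, $Q(X(r),\hat a(r))=\Phi(X(r))+O(r^4)$. Differentiating twice at $r=0$ gives
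\begin{equation}\label{eq:second}
\sum_k\bigl(v_{\zeta\zeta\gamma_k\gamma_k}+4v_{\zeta\gamma_k\eta_k}+2v_{\eta_k\eta_k}\bigr)\le C\omega\quad\text{at }x_0.
\end{equation}
The same terms appear when $\zeta$ and $\gamma_k$ exchange roles. Indeed, since $G$ has a local minimum at $(x_0,\zeta)$,
\begin{align*}
0&\le\frac{d^2}{dr^2}\Big|_{r=0}G(x_0+r\gamma_k,\zeta+r\eta_k)\\
&=v_{\zeta\zeta\gamma_k\gamma_k}+4v_{\zeta\gamma_k\eta_k}+2v_{\eta_k\eta_k}
-\varphi_{\gamma_k\gamma_k}-4\varphi_{\gamma_k}\,\zeta\cdot\eta_k-2\varphi|\eta_k|^2.
\end{align*}
Summing over $k$ and using \eqref{eq:second}, we obtain $\sum_kD^2\varphi(x_0)[\gamma_k]\le C\omega$.

It remains to identify this operator. We compute the derivative of $\Phi$ at $X(0)$ in a direction $Y$ from \eqref{eq:formula} with $a=\hat a(0)$ fixed, and again from \eqref{eq:Phi}, whose numerator vanishes at $X(0)$. The result is
\[
\sum_kY[\gamma_k]=\frac{\Tr\bigl(T(W_v(x_0))Y\bigr)}{\tau(X(0))}.
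\]
Taking $Y=D^2\varphi(x_0)$ proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:convex}}

We first prove the comparison lemma that serves for both theorems. Let $0<t<1$, and let $K_0,K_1$ be bounded, smooth, uniformly convex domains. So is $K=(1-t)K_0+tK_1$, because support functions add; see \cite[Section 2.5]{Sch}. Let $u_0,u_1,u$ be admissible solutions of \eqref{eq:eigen} in $K_0,K_1,K$, and let $v_0,v_1,v$ be the corresponding solutions of \eqref{eq:v}. For $z\in K$ define
\begin{equation}\label{eq:w}
w(z)=\min\bigl\{(1-t)v_0(x)+tv_1(y):\ x\in K_0,\ y\in K_1,\ (1-t)x+ty=z\bigr\}.
\end{equation}
Since $v_i\to+\infty$ at $\partial K_i$, the minimum is attained and $w$ is lower semicontinuous. A minimizing pair $(x,y)$ for $z$ gives the competitor $(x+h,y+h)$ for $z+h$ when $h$ is small, so $w$ is continuous.

\begin{lemma}\label{lem:comparison}
If $\lambda(K_0)=\lambda(K_1)=1$, then $\lambda(K)\le1$. If in addition $\lambda(K)=1$, then $w-v$ is constant.
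\end{lemma}

\begin{proof}
\emph{Step 1: test functions.} Let $\phi$ be smooth, let $w-\phi$ have a local minimum at $z$, and let $(x,y)$ be any minimizing pair for $z$. Then
\[
(x',y')\mapsto(1-t)v_0(x')+tv_1(y')-\phi\bigl((1-t)x'+ty'\bigr)
\]
has a local minimum at $(x,y)$. Hence $Dv_0(x)=Dv_1(y)=D\phi(z)$, and \eqref{eq:coupling} holds for $X_0=D^2v_0(x)$, $X_1=D^2v_1(y)$ and $X=D^2\phi(z)$. By Lemma \ref{lem:three},
\begin{equation}\label{eq:super}
\sigma_2(W_\phi(z))\le1\qquad\text{provided that }W_\phi(z)\in\Gamma_2.
\end{equation}

\emph{Step 2: the inequality.} The function $u\in C^1(\overline K)$ is negative and subharmonic in $K$ and vanishes on $\partial K$. By Hopf's boundary lemma \cite[Lemma 3.4]{GT}, its outer normal derivative on $\partial K$ is positive. So $|u|$ is comparable to the distance $d$ from $\partial K$. Likewise $|u_i|$ is comparable to the distance $d_i$ from $\partial K_i$. If $z=(1-t)x+ty$ with $x\in K_0$ and $y\in K_1$, then adding inscribed balls gives
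\[
d(z)\ge(1-t)d_0(x)+td_1(y)\ge d_0(x)^{1-t}d_1(y)^t.
\]
Taking logarithms, we find $w\ge v-C$. Thus, for $\frac12\le\theta<1$, the function $w-\theta v$ tends to $+\infty$ at $\partial K$ and has a minimum point $z_\theta\in K$. By \eqref{eq:expand} and \eqref{eq:elliptic}, the matrix $W_{\theta v}=\theta\bigl(W_v+(1-\theta)Dv\otimes Dv\bigr)$ lies in $\Gamma_2$, and \eqref{eq:super} reads
\begin{equation}\label{eq:theta}
\theta^2\bigl(\lambda(K)+(1-\theta)\,T(W_v)[Dv]\bigr)\le1\quad\text{at }z_\theta.
\end{equation}
In particular $\theta^2\lambda(K)\le1$. Letting $\theta\to1$ gives $\lambda(K)\le1$.

\emph{Step 3: $w-v$ attains its infimum.} From now on let $\lambda(K)=1$. By \eqref{eq:elliptic} and \eqref{eq:theta},
\[
\frac{|Du|^2}{|u|\,\Delta u}=\frac{|Dv|^2}{\Tr W_v}\le T(W_v)[Dv]\le\frac{1+\theta}{\theta^2}\le6\quad\text{at }z_\theta.
\]
The left side tends to $+\infty$ at $\partial K$, because $\Delta u$ is bounded and $Du\ne0$ on $\partial K$. So the points $z_\theta$ stay in a compact subset of $K$. Any of their limit points as $\theta\to1$ is a minimum point of $w-v$.

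\emph{Step 4: $w-v$ is constant.} Let $g=w-v-\min(w-v)$, and let $\varphi$ touch $g$ from below at a point $z$ of a compact set $K'\subset K$. Suppose that $|D\varphi(z)|+|D^2\varphi(z)|\le\delta$. At $z$ we have $W_{v+\varphi}=W_v+E$ with $E=D^2\varphi+O(|D\varphi|)$. This matrix lies in $\Gamma_2$ if $\delta$ is small, depending only on $v$ and $K'$. By \eqref{eq:super} and \eqref{eq:expand},
\[
\Tr\bigl(T(W_v)E\bigr)\le-\sigma_2(E)\le|E|^2.
\]
This implies \eqref{eq:hopf} with $A=T(W_v)$. Since $g$ has a zero, Lemma \ref{lem:hopf} gives $g\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
After a dilation, $\lambda(K)=1$. Apply Lemma \ref{lem:comparison} with $K_0=K_1=K$, $v_0=v_1=v$ and any $t\in(0,1)$. The difference $w-v$ is constant, and by \eqref{eq:w} it vanishes at a minimum point of $v$. So $w=v$ for every $t$, which means that $v$ is convex. The function $v-|x|^2$ tends to $+\infty$ at $\partial K$, and $D^2v\ge2I$ at its minimum point. By Theorem \ref{thm:rank}, $D^2v>0$ in $K$.
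\end{proof}

\section{Proof of Theorem \ref{thm:bm}}

\begin{proof}[Proof of Theorem \ref{thm:bm}]
We may assume $0<t<1$. Put $\rho_i=\lambda(K_i)^{-1/4}$, $\rho=(1-t)\rho_0+t\rho_1$ and $t'=t\rho_1/\rho$. The domains $K_i'=\rho_i^{-1}K_i$ have eigenvalue $1$, and
\[
(1-t')K_0'+t'K_1'=\rho^{-1}\bigl((1-t)K_0+tK_1\bigr).
\]
Lemma \ref{lem:comparison} gives $\rho^4\lambda((1-t)K_0+tK_1)\le1$, which is \eqref{eq:bm}. Homothetic domains give equality, because $\lambda(cK+b)=c^{-4}\lambda(K)$.

Conversely, suppose that equality holds. Replacing $K_0,K_1,t$ by $K_0',K_1',t'$, we may assume that $K_0$, $K_1$ and $K=(1-t)K_0+tK_1$ all have eigenvalue $1$. Then $w-v$ is constant, by Lemma \ref{lem:comparison}. By Theorem \ref{thm:convex}, $D^2v_i>0$. As $v_i\to+\infty$ at $\partial K_i$, the maps $Dv_0:K_0\to\R^n$ and $Dv_1:K_1\to\R^n$ are therefore diffeomorphisms. Call their inverses $x(p)$ and $y(p)$.

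Fix $p\in\R^n$. The convex functions $v_0$ and $v_1$ have the same gradient at $x(p)$ and $y(p)$, so this pair is minimizing in \eqref{eq:w} for $z=(1-t)x(p)+ty(p)$. Step 1 of the proof of Lemma \ref{lem:comparison} applies at $z$ with $\phi=v$. Since $\sigma_2(W_v(z))=1$, we are in the equality case of Lemma \ref{lem:three}, and
\[
D^2v_0(x(p))=D^2v_1(y(p)).
\]
The inverses of these matrices are $Dx(p)$ and $Dy(p)$. Hence $x(p)-y(p)$ is a constant vector $b$, and $K_0=x(\R^n)=y(\R^n)+b=K_1+b$. The original domains are thus homothetic.
\end{proof}

{\small
\begin{thebibliography}{LMQS26}

\bibitem[ALL97]{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997), 265--288.

\bibitem[BGLS01]{BGLS} H. H. Bauschke, O. G\"uler, A. S. Lewis and H. S. Sendov, Hyperbolic polynomials and convex analysis, \emph{Canad. J. Math.} 53 (2001), 470--488.

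\bibitem[BG10]{BG} B. Bian and P. Guan, A structural condition for microscopic convexity principle, \emph{Discrete Contin. Dyn. Syst.} 28 (2010), 789--807.

\bibitem[Bor00]{Bor} C. Borell, Diffusion equations and geometric inequalities, \emph{Potential Anal.} 12 (2000), 49--71.

\bibitem[BL76]{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem[BCR26]{BCR} P. Bryan, J. Clutterbuck and C. Rankin, Convexity inequalities for eigenvalues and log-concavity of eigenfunctions, arXiv:2605.01334.

\bibitem[BIS20]{BIS} P. Bryan, M. N. Ivaki and J. Scheuer, Constant rank theorems for curvature problems via a viscosity approach, arXiv:2012.03867.

\bibitem[CF85]{CaF} L. Caffarelli and A. Friedman, Convexity of solutions of semilinear elliptic equations, \emph{Duke Math. J.} 52 (1985), 431--456.

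\bibitem[CNS85]{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian, \emph{Acta Math.} 155 (1985), 261--301.

\bibitem[Col05]{Col} A. Colesanti, Brunn--Minkowski inequalities for variational functionals and related problems, \emph{Adv. Math.} 194 (2005), 105--140.

\bibitem[CF19]{CF} G. Crasta and I. Fragal\`a, The Brunn--Minkowski inequality for the principal eigenvalue of fully nonlinear homogeneous elliptic operators, arXiv:1903.06644.

\bibitem[G{\aa}r59]{Gar} L. G{\aa}rding, An inequality for hyperbolic polynomials, \emph{J. Math. Mech.} 8 (1959), 957--965.

\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[Kor83]{Kor} N. J. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 32 (1983), 603--614.

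\bibitem[KL87]{KL} N. J. Korevaar and J. L. Lewis, Convex solutions of certain elliptic equations have constant rank Hessians, \emph{Arch. Rational Mech. Anal.} 97 (1987), 19--32.

\bibitem[LMQS26]{LMQS} J. Li, X.-N. Ma, G. Qiu and P. Salani, A Brunn--Minkowski inequality and convexity for the 2-Hessian eigenvalue in convex domains, arXiv:2609.09175.

\bibitem[LMS26]{LMS} J. Li, X.-N. Ma and P. Salani, A Brunn--Minkowski inequality for the Hessian eigenvalue in convex domain, arXiv:2606.22847.

\bibitem[LMX10]{LMX} P. Liu, X.-N. Ma and L. Xu, A Brunn--Minkowski inequality for the Hessian eigenvalue in three-dimensional convex domain, \emph{Adv. Math.} 225 (2010), 1616--1633.

\bibitem[MX08]{MX} X.-N. Ma and L. Xu, The convexity of solution of a class Hessian equation in bounded convex domain in $\R^3$, \emph{J. Funct. Anal.} 255 (2008), 1713--1723.

\bibitem[Sal05]{Sal05} P. Salani, A Brunn--Minkowski inequality for the Monge--Amp\`ere eigenvalue, \emph{Adv. Math.} 194 (2005), 67--86.

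\bibitem[Sal12]{Sal12} P. Salani, Convexity of solutions and Brunn--Minkowski inequalities for Hessian equations in $\R^3$, \emph{Adv. Math.} 229 (2012), 1924--1948.

\bibitem[Sch93]{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, Cambridge University Press, 1993.

\bibitem[SW15]{SW} G. Sz\'ekelyhidi and B. Weinkove, On a constant rank theorem for nonlinear elliptic PDEs, arXiv:1509.07168.

\bibitem[Wan94]{Wang} X.-J. Wang, A class of fully nonlinear elliptic equations and related functionals, \emph{Indiana Univ. Math. J.} 43 (1994), 25--54.

\bibitem[ZZZ26]{ZZZ} R. Zhang, N. Zhang and B. Zhu, Brunn--Minkowski inequalities and rigidity for real $k$-Hessian capacity and its renormalized radius, arXiv:2612.38374.

\end{thebibliography}
}

\end{document}
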